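# Critical Coupling for the Linear Stability of Charged AdS Dilaton Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled metric, Maxwell and dilaton perturbations of the spherical Gao–Zhang black holes in $n+1$ dimensions. For $n=3$ and $n=4$ we prove that all non-extremal black holes of the theory are mode stable if and only if the dilaton coupling obeys $\alpha\le(n-2)/\sqrt n$. At larger couplings we prove stability in an explicit region, which contains all sufficiently large black holes of given charge and pressure. In every dimension, these larger couplings also admit black holes with positive heat capacity and a growing dipole mode. Spherical, vector and tensor modes never grow. For $n\ge5$ a second instability appears below the critical coupling, so the criterion holds only in four and five dimensions.

## I. Introduction

In the AdS/CFT correspondence [1] a black hole represents a thermal state, and its quasinormal modes describe the return of that state to equilibrium [2]. A phase found by thermodynamic methods can therefore be realized only if none of these modes grows. Gubser and Mitra [3] showed that large charged AdS black holes can fail this test, and conjectured that for planar horizons they do so exactly when local thermodynamic stability is lost.

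The dilaton black holes of Gao and Zhang [4] allow this question to be asked for every dimension and coupling. At special couplings they are supergravity solutions [5], among them the Gubser–Rocha black holes [6]. Ref. [7] reported a thermal instability at large $\alpha$. Li, Shi and Zeng [8] then found, in the extended phase space, that a stable phase persists at both small and large $\alpha$. Ref. [9] studied the four-dimensional phase diagram further.

The dynamical evidence in Ref. [8] is numerical, and it perturbs only the dilaton, although the metric and Maxwell field respond at the same order. Ref. [10] extended the coupled master equations of Kodama and Ishibashi [11] to Einstein–Maxwell–scalar theory. It proved tensor stability and some cases of vector stability; see also [12]. Ref. [13] computed coupled frequencies with $\ell\le2$ for an Euler–Heisenberg extension of the case $n=3$, $\alpha=1$, using a Dirichlet dilaton condition, and found them damped. Ref. [14] studied instabilities of spherical supergravity black holes with additional fields. We know of no earlier stability proof covering all perturbations of the Gao–Zhang black holes.

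Our aim is to decide for which couplings such a proof exists. Let $\rho_+$ and $b$ be the positions of the horizon and the singularity, and put

$$z_+=\Big(\frac b{\rho_+}\Big)^{n-2},\qquad \alpha_c=\frac{n-2}{\sqrt n},\qquad z_*=\frac{n(n-2+\alpha^2)}{2(n-2+n\alpha^2)} .\tag{1}$$

Then $z_*>1/2$, and $z_*<1$ exactly when $\alpha>\alpha_c$. We call a black hole *stable* if it has no mode $e^{-i\omega t}$ with $\operatorname{Im}\omega>0$, other than pure gauge, that is regular on the future horizon and preserves the AdS boundary conditions of Sec. IV. For $\alpha>0$ and non-extremal spherical horizons we prove the following.

1. For all $n\ge3$ and all $\alpha$, no spherical, vector or tensor mode grows.
2. For $n=3,4$ and $\alpha\le\alpha_c$, every black hole is stable. For $n=3,4$ and $\alpha>\alpha_c$, every black hole with $z_+\le z_*/2$ is stable.
3. For all $n\ge3$, $\alpha>\alpha_c$ and fixed $z_+\in(z_*,1)$, every sufficiently large black hole has a growing dipole mode. When $z_+$ is close to $z_*$, these black holes have positive heat capacity.
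4. For every $n\ge5$ and all $\alpha<\alpha_c$ sufficiently close to $\alpha_c$, some black holes are unstable.

We use Hamiltonian reduction in the manner of Moncrief [15], with the sign of the second-order energy as the criterion [16]. Adding total derivatives to that energy is the S-deformation of Ref. [11].

Section II recalls the solution and Sec. III its thermodynamics. Section IV derives the perturbation equations. Section V proves statements 1 and 2, Sec. VI proves statements 3 and 4, and Sec. VII concludes.

## II. The Dilaton Black Hole Solution

Write $p=n-1$, $q=n-2$ and $\Lambda=-np/(2L^2)$. The Lagrangian is

$$\mathcal R-\frac4p(\nabla\Phi)^2-V-e^{-4\alpha\Phi/p}F^2,$$

$$V=\frac{2\Lambda}{n(q+\alpha^2)^2}\Big[\alpha^2(n\alpha^2-q^2)e^{-\frac{4q\Phi}{p\alpha}}+q^2(n-\alpha^2)e^{\frac{4\alpha\Phi}{p}}+4pq\alpha^2e^{-\frac{2(q-\alpha^2)\Phi}{p\alpha}}\Big].$$

With $\phi=2\Phi/\sqrt p$ it reads $\mathcal R-(\nabla\phi)^2-V-F^2/(2Y)$, where $Y=\frac12e^{\beta\phi}$ and $\beta=2\alpha/\sqrt p$. In terms of the radial coordinate $\rho$ of Ref. [8], define

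$$j=\frac q{q+\alpha^2},\qquad z=\frac{b^q}{\rho^q},\qquad u=\rho^q-b^q=e^{q\xi}.$$

A prime denotes $d/d\xi$, so that $z'=-qz(1-z)$. The solution [4,5] is

$$g=-N^2dt^2+R^2\Big(\frac{d\xi^2}{f}+d\Omega_p^2\Big),\qquad N^2=f(1-z)^{2j},\qquad R^q=\frac u{(1-z)^j},$$

$$f=1-X+G,\qquad X=\frac mu,\qquad G=\frac{R^2}{L^2(1-z)^{2j}},\qquad e^{\beta\phi}=(1-z)^{2(1-j)} .\tag{2}$$

Here $m$ is a constant, and a subscript $+$ will denote values at the horizon. The condition $\alpha\le\alpha_c$ is $j\ge n/(2p)$. We abbreviate

$$a=1-jz,\qquad r=(1-j)z,\qquad c=\frac n2-jpz,$$

$$A=X(1-z)+z,\qquad C=\frac q2+(X-1)c,\qquad B=2qA-C .$$

Note that $A=A_+z/z_+$, with $A_+=1+G_+(1-z_+)>1$. Let $D\propto R^{-p}$ be the electric displacement, that is, the electric field divided by $Y$. The solution has

$$K\equiv\phi'^2=pqjzr,\qquad E\equiv R^2YD^2=pqjzA,\qquad \beta\phi'=2qr .\tag{3}$$

Differentiating Eq. (2) gives

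$$\frac{R'}R=a,\qquad \frac{N'}N=a+\frac Cf,\qquad \Big(\frac fG\Big)'=\frac{2C}G,\qquad (uC)'=u(E-q).\tag{4}$$

A non-extremal horizon has $C_+>0$. By Eq. (4) the function $u(C+1)$ increases outwards, so throughout the exterior

$$C>-1,\qquad 1+aC>0.\tag{5}$$

Conversely, any $z_+\in(0,1)$ and $G_+>0$ with $C_+>0$ define a black hole. Indeed $E$ decreases outwards, so $uC$ is concave in $u$. Hence $f/G$ rises from $0$ and then falls towards $1$, without another zero.

## III. Thermodynamics of the Large Black Holes

The entropy is $S\propto R_+^p$. The temperature and charge follow from Eqs. (2)–(4):

$$2\pi T=\frac{q(1-z_+)^j}{2R_+}+\frac{c_+R_+}{L^2(1-z_+)^j},\qquad Q^2\propto\frac{z_+}{1-z_+}\Big[\frac{R_+^{2p}}{L^2}+R_+^{2q}(1-z_+)^{2j-1}\Big].$$

At fixed $Q$ and fixed pressure $P=-\Lambda/8\pi$, we see that $z_+\to0$ as $R_+\to\infty$. Small black holes with small $z_+$ have negative heat capacity $C_P$.

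Now take $\alpha>\alpha_c$, so that $c>0$ on $[0,1]$, and let $R_+/L\to\infty$ at fixed $z_+$. Then

$$\Big(\frac{\partial\ln T}{\partial\ln R_+}\Big)_{Q,P}\longrightarrow 1-2jpz_++\frac{2jp^2z_+(1-z_+)}{c_+}.\tag{6}$$

The inequality $z_+\le z_*$ is equivalent to $c_+\le n(1-z_+)$. In that range the right side of Eq. (6) is at least $2c_+/n>0$. Thus large black holes have $C_P>0$ up to $z_*$ and on an interval beyond it.

In the same limit, and in suitable units, the mass is $M=S^{n/p}(1+Q^2/S^2)^j$. Its Hessian determinant has the sign of $z_*-z_+$. So $z_*$ is the threshold suggested by the Gubser–Mitra conjecture, and $C_P$ does not detect it.

## IV. Coupled Perturbations

This section treats the scalar-type sector, in which all three fields mix. Let $k^2=\ell(\ell+q)$ and $\mu=k^2-p$, and first take $\ell\ge1$. Harmonics have unit mean square and are suppressed.

A dot denotes the derivative along the proper distance $ds=R\,d\xi/\sqrt f$. Put $h=\dot R/R$, $\nu=\dot N/N$ and $W=V+YD^2$. The background equations are $\dot D=-phD$ and

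$$\ddot\phi+(ph+\nu)\dot\phi=\tfrac12W_\phi,\qquad p\dot h+\dot\phi^2=ph(\nu-h),$$

$$\dot\nu-\dot h+(ph+\nu)(\nu-h)=YD^2-\frac q{R^2}.\tag{7}$$

We use the ADM action, with the spatial metric, $\phi$ and the divergence-free displacement $\mathbf D$ as configuration variables. Its quadratic part is $\int(\mathcal T-\mathcal U)\,dt$, plus $\delta N$ times the linearized Hamiltonian constraint $\delta\mathcal H=0$. Here

$$\mathcal H=|\nabla\phi|^2+V+Y|\mathbf D|^2-\mathcal R_{\rm space},$$

and $\mathcal U$ is the second-order part of $\int N\mathcal H\,d{\rm vol}$. Total derivatives are dropped in deriving the equations; boundary terms are examined afterwards.

**Potential energy.** An angular diffeomorphism brings the spatial metric to the form

$$(1+x)^2ds^2+R^2e^{2\psi}\Omega_{AB}(d\theta^A+v^Ads)(d\theta^B+v^Bds).$$

For $\ell=1$ we use it to set $\psi=0$. Let $\chi$, $e$ and $\eta$ be the perturbations of $\phi$, of the normal component $D_\perp$, and of the mean curvature $H$ of the spheres. Define

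$$\bar\Sigma=\dot\psi-hx-\frac\eta p,\qquad \bar\Pi=\dot\chi-\dot\phi x,\qquad \bar J=\dot e+phe+D(\eta+phx).$$

Then $\operatorname{div}v=p\bar\Sigma$, and the Gauss law gives $\operatorname{div}\mathbf D_\parallel=-\bar J$. Consequently the mean square shear of the spheres is $pq\mu\bar\Sigma^2/k^2$, and $\langle|\mathbf D_\parallel|^2\rangle=R^2\bar J^2/k^2$.

By the Gauss and Riccati equations, $\int N\mathcal H\,d{\rm vol}$ is the integral, over $s$ and over the area of the spheres, of

$$N(1+x)\Big[|{\rm shear}|^2-\mathcal R_{\rm sphere}-\frac qpH^2+|\nabla\phi|^2+V+Y|\mathbf D|^2\Big]-2\dot NH .$$

The background extremizes this functional at fixed charge. We may therefore choose the second-order spherical parts so that the areas, and the area averages of $x$, $\phi$ and $D_\perp$, keep their background values. To second order this gives

$$\langle H\rangle=ph-x\eta,\qquad \langle(1+x)H^2\rangle=p^2h^2+\eta^2,$$

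$$\langle(1+x)(\partial_\perp\phi)^2\rangle=\dot\phi^2-2\dot\phi(\eta+phx)\chi+\bar\Pi^2,$$

$$R^2\langle(1+x)\mathcal R_{\rm sphere}\rangle=pq+q\mu[2x\psi+(q-1)\psi^2].$$

Hence

$$\mathcal U=\int ds\,NR^p\Big[\frac{pq\mu}{k^2}\bar\Sigma^2+\bar\Pi^2+\frac{YR^2}{k^2}\bar J^2+\mathcal V\Big],$$

$$\begin{aligned}\mathcal V={}&-\frac{q\mu}{R^2}[2x\psi+(q-1)\psi^2]-\frac qp\eta^2+2\nu x\eta-2\dot\phi(\eta+phx)\chi\\&+x(W_\phi\chi+2YDe)+\Big(\frac{k^2}{R^2}+\frac{W_{\phi\phi}}2\Big)\chi^2+2\beta YD\chi e+Ye^2 .\end{aligned}\tag{8}$$

The linearized constraint is

$$\frac{q\mu\psi+k^2x}{R^2}+p\dot hx-\dot\eta-nh\eta=\dot\phi\bar\Pi+\tfrac12W_\phi\chi+YDe.$$

A normal displacement $\delta s$ of the spheres changes $\eta+\dot\phi\chi$ by $\Delta\,\delta s/R^2$, where

$$\Delta=k^2+pR^2h(\nu-h)=k^2+paC>\mu\ge0$$

by Eq. (5). We can thus impose the gauge $\eta=-\dot\phi\chi$ on the whole exterior. By Eq. (7), the constraint then becomes algebraic:

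$$\Delta x=-q\mu\psi+R^2[(\nu-h)\dot\phi\chi+YDe].\tag{9}$$

With $\varsigma=\nu-h-\ddot\phi/\dot\phi$, Eq. (8) reduces to

$$\mathcal V=\frac{2\Delta x^2-q(q-1)\mu\psi^2}{R^2}-2\varsigma\dot\phi x\chi+\Big(\frac{k^2}{R^2}+\frac np\dot\phi^2+\frac{W_{\phi\phi}}2\Big)\chi^2+2\beta YD\chi e+Ye^2 .$$

We now add $\frac d{ds}(NR^p\varsigma\chi^2)$ to the integrand of $\mathcal U$. This cancels the $x\chi$ term and replaces $\bar\Pi$ by $\bar\Pi+\varsigma\chi$. The dilaton potential also drops out, because Eq. (7) and its derivative imply

$$\frac np\dot\phi^2+\frac{W_{\phi\phi}}2+\dot\varsigma+(ph+\nu)\varsigma-\varsigma^2=YD^2\Big(2+\frac{\beta ph}{\dot\phi}\Big)-\frac{2q}{R^2}-2(\nu-h)\varsigma .$$

On the solution (2), $\varsigma=q(1-r)\sqrt f/R$.

**Kinetic energy.** We choose the time slicing so that the angular shift vanishes, and call the radial shift $\zeta$. The extrinsic curvature, dilaton and magnetic terms give $\mathcal T=\int ds\,(R^p/N)\,\mathcal K$, where

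$$\begin{aligned}\mathcal K={}&-2p(x_t-\dot\zeta)(\psi_t-h\zeta)-pq(\psi_t-h\zeta)^2+\frac{k^2}{2R^2}\Big(\zeta+\frac{pR^2}{k^2}\bar\Sigma_t\Big)^2\\&+(\chi_t-\dot\phi\zeta)^2+\frac{YR^2}{k^2}(e_t+pD\psi_t)^2 .\end{aligned}\tag{10}$$

After integration by parts and use of Eq. (7), the terms containing $\zeta$ are

$$\frac{k^2\zeta^2}{2R^2}+p\zeta[2(\nu-h)\psi_t-\bar\Sigma_t].$$

Eliminating $\zeta$ leaves

$$\mathcal K=-2px_t\psi_t-pq\psi_t^2+\frac{2p^2R^2}{k^2}(\nu-h)\psi_t[\bar\Sigma_t-(\nu-h)\psi_t]+\chi_t^2+\frac{YR^2}{k^2}(e_t+pD\psi_t)^2 .$$

Equation (9) removes $x_t$ and all terms that mix different fields. Integrating $\psi_t\dot\psi_t$ by parts with the last of Eqs. (7), we obtain

$$\mathcal K=\frac{pq\mu}{k^2}\psi_t^2+\chi_t^2+\frac{YR^2}{k^2}e_t^2.$$

**The reduced system.** Set $\chi=\phi'y$, $e=D\varepsilon$ and $\Psi=(\psi,y,\varepsilon)$, with norm

$$|\Psi|^2=\frac{pq\mu}{k^2}\psi^2+Ky^2+\frac E{k^2}\varepsilon^2.$$

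Substituting Eqs. (3) and (4), we arrive at

$$\mathcal T=\int d\xi\,u\frac{R^2}{N^2}|\Psi_t|^2,\qquad \mathcal U=\int d\xi\,u\big[f\,|(\Sigma,\Pi,J)|^2+\mathcal Q\big],\tag{11}$$

where

$$\Sigma=\psi'-ax+\frac{Ky}p,\qquad \Pi=y'+qjzy-x,\qquad J=\varepsilon'+pax-Ky,$$

$$\mathcal Q=2\Delta x^2+E\hat\varepsilon^2+K\Gamma y^2-q(q-1)\mu\psi^2,\qquad \hat\varepsilon=\varepsilon+2qry,\tag{12}$$

$$\Gamma=k^2+2q[(1-r)B-(q-1)A-1],\tag{13}$$

$$\Delta x=-q\mu\psi+CKy+E\varepsilon=-q\mu\psi+E\hat\varepsilon-KBy.\tag{14}$$

All gauge parameters were fixed algebraically, and $x$, $\zeta$ and $\delta N$ are determined by algebraic field equations. The Euler–Lagrange equations of (11) are therefore equivalent to the full linearized equations modulo gauge.

For $\ell=0$ we take $\psi=0$, so that $\eta=-phx$, and charge conservation gives $e=0$. The terms containing $k$ are absent from Eq. (10), and $\zeta$ multiplies $2(phx-\dot\phi\chi)_t$. A time-dependent mode thus again has $\eta=-\dot\phi\chi$, which also solves the constraint. Equations (11)–(13) apply with only the $y$ component, with $k=0$, and with $x=Ky/(pa)$.

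**Boundary conditions.** We hold fixed the boundary metric and gauge potential. For $n\ge4$ we require $\chi=O(R^{-q})$, without a logarithm. For $n=3$, where $\phi=\phi_1/R+\phi_2/R^2+\dots$, we hold $\phi_2/\phi_1^2$ fixed. This is the AdS-invariant condition [17] obeyed by the whole family (2) at given $\alpha$, and it is equivalent to $\Pi=O(R^{-2})$.

In the reduced variables these conditions read

$$u\psi,\ y,\ \varepsilon=O(1),\qquad u\Sigma,\ \Pi,\ J=O(R^{-2}),\tag{15}$$

for the components that are present. To see this, recall that $\Sigma$ measures the shear and $J$ the tangential electric field. The usual normalizable falloffs in Fefferman–Graham gauge then give (15), together with $\eta+\dot\phi\chi=O(R^{-n})$. Our gauge is reached by a displacement $\delta\xi$ that is $O(1/u)$ for $\ell\ge2$ and $O(1)$ for $\ell=1$. It shifts $\Psi$ by $(a,1,-pa)\delta\xi$ and $(\Sigma,\Pi,J)$ by $(-k^2/p,C,k^2)\delta\xi/f$, so it preserves (15).

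Conversely, each of $u\psi,y,\varepsilon$ has the two asymptotic branches $1$ and $R^{q-2}$ (or $\ln R$ if $q=2$). Thus (15) imposes one condition per field. So does the vanishing of the boundary sources, and the two solution spaces coincide.

A growing mode that is regular on the future horizon vanishes there like $f^{-i\omega/4\pi T}$. We multiply its equation by $\Psi^*$ and integrate. The boundary term vanishes at the horizon and is $O(R^{-q})$ at infinity, so

$$\omega^2\int d\xi\,u\frac{R^2}{N^2}|\Psi|^2=\mathcal U[\operatorname{Re}\Psi]+\mathcal U[\operatorname{Im}\Psi].$$

Therefore **$\mathcal U\ge0$ excludes growing modes.**

For the converse, note that $|\mathcal Q|\le{\rm const}\,|\Psi|^2$. Hence $\mathcal U$ is a closed semibounded form on the functions for which the norm above and the derivative term in (11) are finite. Its self-adjoint operator has the boundary condition (15): the other branch has infinite energy for $q\ge2$, and (15) is the natural condition for $q=1$. In the tortoise coordinate, infinity is at finite distance and the potential decays exponentially at the horizon, so the negative spectrum is discrete. Therefore **one test function with $\mathcal U<0$ implies a growing mode.**

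## V. Dynamic Analysis of the Stable Phases

**Spherical, vector and tensor modes.** For $\ell=0$, Eq. (12) gives

$$\frac{\mathcal Q}{Ky^2}=\frac{2q}a\big[a(pA-1)-(1-z)C\big]=\frac{q^2}a\big[X(1-z)+2r\big]>0.$$

Tensor modes obey the massless scalar wave equation and are stable [10].

For a vector harmonic $V_A$, choose the gauge $\delta g_{AB}=0$. Write $\delta g_{iA}=R^2\mathfrak h_iV_A$, with $i=t,s$, and let $\mathfrak aV_A$ be the perturbation of the gauge potential. Reduction on the sphere gives the two-dimensional Lagrangian

$$-R^p\Big[\frac{R^2}4(d\mathfrak h)^2+\frac{(\ell-1)(\ell+p)}2\mathfrak h^2+\frac1{YR^2}\Big((\nabla\mathfrak a)^2+\frac{(\ell+1)(\ell+p-2)}{R^2}\mathfrak a^2\Big)\Big],$$

together with a coupling $\int\mathfrak a\,d\mathfrak h$ whose coefficient is a constant multiple of $Q$. That coupling is independent of the metric and does not contribute to the energy. The energy is thus a sum of squares, which vanishes only for pure gauge. A normalizable growing mode has no flux at either end, so its energy is conserved and must be zero. This proves statement 1.

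**Four dimensions.** For $q=1$ the last term of $\mathcal Q$ is absent, and

$$\Gamma=k^2+X(1-r)(1-4r)+2r(1-2r).$$

Hence $\mathcal U\ge0$ for every $\ell$ if $r_+\le1/4$, that is, if

$$z_+\le\frac{1+\alpha^2}{4\alpha^2}.\tag{16}$$

This holds for all black holes when $\alpha^2\le1/3$. It also holds whenever $z_+\le z_*/2$. Statement 2 follows for $n=3$.

**Five dimensions: bounds on the background.** For $q=2$ we must control the negative term $-2\mu\psi^2$. Put $w=4-3j$. Since $z_*=2/w$, the cases to be treated are

$$\text{(I) } j\ge\tfrac23,\qquad\text{(II) } j<\tfrac23\ \text{ and }\ wz_+\le1 .$$

Let $\vartheta=z/z_+$ and $\tau=1-u_+/u$. Both lie in $[0,1]$, and $\tau(1-z)=1-\vartheta$. We have $K=6jzr$, $E=6jzA$ and $B=X(2-wz)+1+wz>0$. It follows directly that

$$\text{(I): } r\le\frac\vartheta3,\quad K\le\frac43\vartheta^2,\quad B\ge2A;\qquad\text{(II): } r\le\frac\vartheta4,\quad K\le\frac12\vartheta^2.\tag{17}$$

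Equation (13) can be written in three ways:

$$\begin{aligned}\Gamma&=\mu-1+4(1-r)B-4A\\&=\mu-5+4jzB+4(1-z)[X(1-wz)+2+wz]\\&=k^2+4X[(1-r)(2-wz)-(1-z)]+4r(2-wz).\end{aligned}\tag{18}$$

The last form shows that $\Gamma\ge k^2$. In case (I) this uses $2-wz\ge2(1-z)$ and $r\le1/3$, and in case (II) it uses $2-wz\ge1$. This settles $\ell=1$, for which $\mu=0$. From now on $\mu\ge5$.

We need two more bounds, valid in both cases:

$$rB\le\tfrac43A,\qquad f\ge\big(A_+-\tfrac12\big)\tau^2.\tag{19}$$

For the first, Eq. (5) gives $B<4A+1$, and we have $A\ge\vartheta\ge z$. In case (II) this yields $rB\le5A/4$. In case (I) it suffices to show $zB\le4A$, which is immediate for $z\le3/4$. For $z>3/4$ we have $E\ge4z^2>2$ all the way to the horizon. Equation (4) then gives $C>0$, so $B<4A$.

For the second, write

$$f=\tau+G_+\Big[\frac{(1-z_+\tau)^{3j}}{1-\tau}-(1-\tau)\Big].$$

In case (II), replacing the exponent $3j$ by $2$ gives $f\ge A_+\tau$. In case (I), expand $f=C_+\tau+\sum_{i\ge2}f_i\tau^i$. Here $f_i/G_+$ is the $i$th partial sum of the binomial series of $(1-z_+)^{3j}$. All terms of that series beyond second order are non-positive, so $f_i>0$. Thus $f\ge(C_++f_2)\tau^2$, and

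$$\begin{aligned}C_++f_2-A_++\tfrac12&=\tfrac12+G_+\big(1-\tfrac32jz_+\big)\big(2-(3j-1)z_+\big)\\&=\tfrac12C_++G_+\big(1-\tfrac32jz_+\big)\big(1-(3j-1)z_+\big).\end{aligned}$$

The first line is positive if $3jz_+\le2$. Otherwise both factors in the second line are negative, and that line is positive. This proves (19).

**Five dimensions: positivity of the energy.** Let $\sigma=\max(A_+/\mu,\,1/10)$. Define constants $\kappa\in[0,1)$ and $\lambda=1-\kappa$ by

$$\sigma=\frac1{10}+\frac{16\kappa}{15\lambda(2+\lambda)}.\tag{20}$$

This choice ensures that

$$4jz\lambda B\le\Gamma.\tag{21}$$

In case (II) this follows from the second line of Eq. (18). In case (I), use the first line with $jz\le1-r$, $B\ge2A$ and $\mu-1\ge4\mu/5$. It is then enough that $\sigma(1-4\kappa/3)\le1/5$. By Eq. (20) this is

$$27-96\kappa+89\kappa^2+12\kappa^3\ge0,$$

which holds because the quadratic part has negative discriminant.

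Now add to the integrand of $\mathcal U$ the expression

$$\big[2\mu\kappa(u-u_+)\psi^2\big]'+2u\lambda\psi\big(\Delta x+2\mu\psi-E\hat\varepsilon+KBy\big).$$

Its integral is zero by Eqs. (14) and (15). Substitute $\psi'=\Sigma+ax-Ky/3$ and complete the squares in $\Sigma$, $x$, $\hat\varepsilon$ and $y$. The result is

$$\mathcal U\ge\mu\int d\xi\,u\,(2-Z)\psi^2,$$

$$Z=\frac{2k^2\kappa^2\tau^2}{3f}+\frac{(\lambda\Delta+2\mu\kappa\tau a)^2}{2\mu\Delta}+\frac{\lambda^2E}\mu+\frac{\mu K\Theta^2}\Gamma,\qquad \Theta=\frac{\lambda B}\mu-\frac{2\kappa\tau}3 .$$

It remains to show that $Z\le2$. By Eqs. (19), (20) and $k^2\le8\mu/5$, the first term is at most $\kappa\lambda(2+\lambda)$. For the next two we use $\Delta>\mu$, the relation $\tau a=1-\vartheta+\tau r\le1-2\vartheta/3$, and

$$\frac\Delta2+E=\frac{k^2}2+\frac32(1-z)C+6zA-\frac32rB\le\frac45\mu+6A-\frac32rB,$$

where $C<4A$ was used. This gives

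$$Z\le\kappa\lambda(2+\lambda)+\lambda^2\big(\tfrac45+6\sigma\vartheta\big)+2\kappa\lambda(1-\vartheta)+2\kappa^2\big(1-\tfrac23\vartheta\big)^2+\mathcal E,\tag{22}$$

$$\mathcal E=2\kappa\lambda\tau r-\frac{3\lambda^2rB}{2\mu}+\frac{\mu K\Theta^2}{\Gamma}.$$

Writing $[\,\cdot\,]^+$ for the positive part, we claim that

$$\mathcal E\le2\kappa\lambda\sigma\vartheta+\tfrac13\kappa\vartheta[\lambda-\kappa]^++\tfrac12\kappa\vartheta(1-\vartheta).\tag{23}$$

If the last term of $\mathcal E$ is replaced by $\frac32r\Theta$, then $\mathcal E$ becomes $3\kappa\lambda rB/(2\mu)+\kappa\tau r(\lambda-\kappa)$. By Eqs. (17) and (19), this is bounded by the first two terms of (23). There are three possibilities.

- If $\Theta\ge0$, Eq. (21) gives $\mu K\Theta^2/\Gamma\le\frac32r\Theta$, and the claim follows.
- If $\Theta<0$ in case (I), then $\kappa>0$ and $A=\mu\sigma\vartheta$. Thus $\lambda B/\mu\ge2\lambda\sigma\vartheta\ge\frac23\kappa\vartheta$, and $|\Theta|\le\frac23\kappa(1-\vartheta)$. The error of the replacement is at most $\frac32r|\Theta|+K\Theta^2\le(\frac13+\frac4{27})\kappa\vartheta(1-\vartheta)$, which the third term covers.
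- If $\Theta<0$ in case (II), then $|\Theta|\le2\kappa/3$, and Eq. (17) gives $\mathcal E\le\kappa\vartheta(\lambda/2+2\kappa/9)$. By Eq. (20), the first two terms of (23) are at least $\kappa\vartheta(8\lambda/15+17\kappa/45)$, which is larger.

Insert (23) into (22), and use $(1-\frac23\vartheta)^2=(1-\vartheta)+\frac19\vartheta-\frac49\vartheta(1-\vartheta)$. We obtain $Z\le(1-\vartheta)Z_0+\vartheta Z_1$, where

$$Z_0=2-\tfrac15\lambda^2-\lambda^3+\big[\tfrac12\kappa-\tfrac89\kappa^2\big]^+,$$

$$Z_1=\kappa\lambda(2+\lambda)+\frac{6\lambda^2+\lambda}5+\frac{16\kappa}{15}\,\frac{4\lambda+2}{2+\lambda}+\frac\kappa3[1-2\kappa]^++\frac29\kappa^2 .$$

The last term of $Z_0$ is at most $9/128$. It is nonzero only for $\lambda>7/16$, where $\lambda^3>9/128$. Hence $Z_0<2$.

By concavity, $(4\lambda+2)/(2+\lambda)\le(28+24\lambda)/25$. The first three terms of $Z_1$ are therefore at most $1.4+2.62\kappa-3.824\kappa^2+\kappa^3$. For $\kappa\le1/2$ the last two terms total at most $1/16$, so

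$$Z_1\le1.4625+2.62\kappa-3.32\kappa^2<1.98.$$

For $\kappa\ge1/2$ we have $Z_1\le1.4+2.62\kappa-3.6\kappa^2+\kappa^3$, which decreases on $[1/2,1]$ from the value $1.935$.

Thus $Z<2$ and $\mathcal U\ge0$ for every $\ell\ge2$. This completes the proof of statement 2.

## VI. Dynamic Analysis of the Unstable Phases

**Dipole modes for $\alpha>\alpha_c$.** Take $\ell=1$, fix $z_+\in(z_*,1)$, and let $R_+/L\to\infty$, so that $A_+\to\infty$. As a test function we choose a solution of $\Pi=J=0$, which removes the derivative terms from $\mathcal U$.

For $\ell=1$ we have $\Delta=p[aXc+jz(1+pa)]$. In the variable $z$, the equations $\Pi=J=0$ then form a linear system whose coefficients are continuous on $[0,z_+]$. They converge uniformly as $A_+\to\infty$, and so do the coefficients of $\mathcal Q/E$. In the limit $C$ is replaced by $Xc$ and $A$ by $X(1-z)$. Direct substitution shows that the limiting system has the solution

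$$y=\frac1c,\qquad \varepsilon=-\frac q{2c},\qquad x=\frac{qjz\,(pr-q/2)}{c^2}.$$

On it,

$$\frac{\mathcal Q}E=\frac{q^2}{4c^2}\Big[1-4z+\frac{4pjz(1-z)}c\Big]=\frac{q^2}4\frac d{dz}\Big[\frac{z(1-z/z_*)}{c^2}\Big].$$

The measure $uE\,d\xi$ is a positive constant times $|dz|$. Up to that constant, the exact solution with the same data at $z=0$ therefore has

$$\mathcal U\longrightarrow\frac{q^2z_+}{4c_+^2}\Big(1-\frac{z_+}{z_*}\Big)<0.\tag{24}$$

Since $f$ has a simple zero, a logarithmic cutoff at the horizon makes the test function normalizable at arbitrarily small cost in $\mathcal U$. A growing mode exists for all sufficiently large $R_+$. Together with Eq. (6), this proves statement 3. The sign change in Eq. (24) occurs at the value found independently from the Hessian in Sec. III.

**Near-extremal black holes for $n\ge5$.** Here we use the near-horizon argument of Refs. [18], which Ref. [19] applied to Reissner–Nordström–de Sitter black holes.

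For $\alpha<\alpha_c$ and $z_+$ near $1$ we have $c_+<0$, and $G_+=-q/(2c_+)$ gives an extremal horizon. By Eq. (4), $f\simeq(E_+-q)(\xi-\xi_+)^2$ there. Take

$$\Psi=(\xi-\xi_+)^{-1/2}\,\Psi_0$$

with $\Psi_0$ constant, multiplied by a slowly varying cutoff in $\ln(\xi-\xi_+)$ whose compact support lies close to the horizon. This function has $\mathcal U<0$ provided that, at the horizon,

$$\mathcal Q(\Psi_0)+\tfrac14(E-q)|\Psi_0|^2<0.\tag{25}$$

By continuity, the same test function then has negative energy on nearby non-extremal black holes.

Let $z_+\to1$ and then $\alpha\uparrow\alpha_c$. The horizon values tend to

$$A=1,\quad \Delta=k^2,\quad E=\frac{q(q+2)}2,\quad r=\frac q{2p},\quad K=rE,\quad \Gamma=k^2+\frac{2q^2}p .$$

Minimize the left side of Eq. (25) over $y$ and multiply by $k^2$. This leaves

$$E\Big(2E+\theta k^2+\frac{q^2}8\Big)\varepsilon^2-4qE\mu\,\varepsilon\psi+pq\mu\Big(k^2-2q+\frac{q^2}8\Big)\psi^2,\qquad \theta=\frac{\Gamma+q^2/8}{\Gamma+q^2/8+2q^3/p}.$$

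The form takes negative values if

$$\Big(\frac98+\frac2q+\frac{\theta k^2}{q^2}\Big)\Big(1+\frac{q^2/8-q+1}\mu\Big)<2+\frac2p.\tag{26}$$

Choose $\ell=\lceil q/2\rceil$, so that $3/4\le k^2/q^2\le10/9$.

- For $3\le q\le6$ we have $\theta k^2/q^2<0.6$, and the second factor is below $1$. The product is below $1.725+2/q$.
- For $q\ge7$ we have $k^2/q^2<0.9$ and $\theta k^2/q^2<0.38$, and the second factor is below $7/6$. The product is below $1.76+7/(3q)$.

Both bounds are smaller than $2+2/p$. Since Eq. (26) is strict, Eq. (25) holds for all $\alpha<\alpha_c$ close enough to $\alpha_c$, with $z_+$ close enough to $1$. This proves statement 4.

## VII. Conclusions and Discussion

We have determined the couplings for which every non-extremal spherical Gao–Zhang black hole is mode stable in four and five dimensions. They are exactly $\alpha\le1/\sqrt3$ and $\alpha\le1$, respectively. These Gubser–Rocha values were already known to be special for the low-temperature thermodynamics [5,6,9]. Our analysis shows that they also mark the boundary of dynamical stability, and that this fails from six dimensions on.

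The stable phase reported in Ref. [8] is now established for the full coupled system and all multipoles. Every black hole tabulated there has $n=4$ and either $\alpha\le1$ or $z_+<1/4$, so statement 2 covers it. The suggested equivalence between canonical and dynamical stability, however, fails in both directions. Small, weakly charged black holes have $C_P<0$ and are stable, while large black holes just beyond $z_*$ have $C_P>0$ and are unstable.

Three questions remain open. The first concerns $\alpha>\alpha_c$ in $n=3,4$, where we have located the onset of instability in $z_+$ only between $z_*/2$ and $z_*$, with the somewhat better lower bound (16) for $n=3$. The Gubser–Mitra conjecture suggests that $z_*$ is the true value. The second is the full extent of the unstable region for $n\ge5$. The third is the nonlinear evolution, including the end state of the dipole instability, on which mode analysis gives no information.

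## References

[1] J. M. Maldacena, Adv. Theor. Math. Phys. **2**, 231 (1998), arXiv:hep-th/9711200.

[2] G. T. Horowitz and V. E. Hubeny, Phys. Rev. D **62**, 024027 (2000), arXiv:hep-th/9909056.

[3] S. S. Gubser and I. Mitra, arXiv:hep-th/0009126; JHEP **08**, 018 (2001).

[4] C. J. Gao and S. N. Zhang, Phys. Rev. D **70**, 124019 (2004), arXiv:hep-th/0411104; Phys. Lett. B **605**, 185 (2005), arXiv:hep-th/0411105.

[5] H. Lü, "Charged dilatonic AdS black holes and magnetic AdS$_{D-2}\times R^2$ vacua," arXiv:1306.2386.

[6] S. S. Gubser and F. D. Rocha, "Peculiar properties of a charged dilatonic black hole in AdS$_5$," arXiv:0911.2898.

[7] A. Sheykhi, M. H. Dehghani and S. H. Hendi, Phys. Rev. D **81**, 084040 (2010), arXiv:0912.4199.

[8] A.-c. Li, H.-q. Shi and D.-f. Zeng, Phys. Rev. D **97**, 026014 (2018), arXiv:1711.04613.

[9] A. Dehyadegari and A. Sheykhi, "Critical behavior of charged dilaton black holes in AdS space," arXiv:2002.08188.

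[10] A. Jansen, A. Rostworowski and M. Rutkowski, "Master equations and stability of Einstein-Maxwell-scalar black holes," arXiv:1909.04049.

[11] H. Kodama and A. Ishibashi, Prog. Theor. Phys. **111**, 29 (2004), arXiv:hep-th/0308128.

[12] R. Gannouji and Y. Rodríguez Baez, "Stability of generalized Einstein-Maxwell-scalar black holes," arXiv:2112.00109.

[13] C.-M. Zhang, F.-W. Shu, Y. S. Myung, M. Zhang and D.-C. Zou, "Type-II quasinormal modes of dilaton–Euler–Heisenberg AdS black holes," arXiv:2611.27195.

[14] A. Buchel, "Instability in $\mathcal N=4$ supersymmetric Yang-Mills theory on $S^3$ at finite density," arXiv:2603.27821.

[15] V. Moncrief, Ann. Phys. **88**, 323 (1974); Phys. Rev. D **10**, 1057 (1974).

[16] S. Hollands and R. M. Wald, "Stability of black holes and black branes," arXiv:1201.0463.

[17] T. Hertog and K. Maeda, JHEP **07**, 051 (2004), arXiv:hep-th/0404261.

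[18] M. Durkee and H. S. Reall, arXiv:1012.4805; S. Hollands and A. Ishibashi, arXiv:1408.0801.

[19] O. J. C. Dias and J. E. Santos, "The origin of the Reissner-Nordström de Sitter instability," arXiv:2005.03673.
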